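# Sharp rates in conditional limit laws for goodness-of-fit tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an exponential family, a goodness-of-fit statistic may be referred either to its conditional distribution given the sufficient statistic or to its parametric bootstrap distribution. Lockhart (2012) proved that the two merge for statistics of Cramér–von Mises type and left open whether they agree to higher order. We show, under the same condition on the family, that they differ by $O(1/n)$ for the Cramér–von Mises, Watson and Anderson–Darling statistics. We expand the difference to all orders and show that the rate is exact. In smooth families the same conclusions hold for rough weight functions and for Kolmogorov–Smirnov statistics. When neither the weight nor the family is smooth, the best exponent is $1/2$.

**Keywords:** asymptotic expansion; conditional test; empirical distribution function; exponential family; parametric bootstrap.

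## 1. Introduction

This paper measures how closely the parametric bootstrap reproduces an exact conditional test of fit. The data $X_1,\dots,X_n$ are i.i.d. and real valued. The null hypothesis is that their density, relative to a $\sigma$-finite measure, is

$$f(x;\theta)=\exp\{\theta'T(x)-\kappa(\theta)\}\tag{1}$$

for some $\theta$ in the natural parameter space $\Theta\subset\mathbb R^k$, whose interior $\Theta^\circ$ is non-empty. Put $\mu=\nabla\kappa$ and $V=\nabla^2\kappa$. The statistic $\mathbf T_n=\sum T(X_i)$ is sufficient, and the maximum likelihood estimate solves $n\mu(\hat\theta_n)=\mathbf T_n$.

For a test statistic $S_n$, let $G_n(\cdot\mid t)$ be its conditional distribution function given $\mathbf T_n=t$, and let $H_n(\cdot;\theta)$ be its unconditional distribution function. The conditional and bootstrap $P$-values are

$$P_c=1-G_n(S_n\mid\mathbf T_n),\qquad P_b=1-H_n(S_n;\hat\theta_n).$$

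The first gives an exact test but needs samples from a conditional law; see [10, 11] and, under the name co-sufficient sampling, [1]. The second is easy to simulate but is only approximate. Whenever $\hat\theta_n$ lies in a compact set $\Gamma\subset\Theta^\circ$, they differ by at most

$$\Delta_n(\Gamma)=\sup_{\theta\in\Gamma}\sup_x|G_n(x\mid n\mu(\theta))-H_n(x;\theta)|.$$

Let $F(x,\theta)$ be the distribution function of (1), and put

$$\hat U_i=F(X_i,\hat\theta_n),\qquad W_n(s)=n^{-1/2}\sum_{i=1}^n\{1(\hat U_i\le s)-s\},\qquad p(s)=s(1-s).$$

We study $S_n=\Phi(W_n)$, defined arbitrarily if $\hat\theta_n$ does not exist in $\Theta^\circ$, for three types of functional.

- **Cramér–von Mises type:** $\Phi(w)=\int_0^1\psi^2w^2$, where $\psi^2\le C/p$. The Anderson–Darling statistic has $\psi^2=1/p$.
- **Watson type:** $\Phi(w)=\int_0^1\{w-\int_0^1\psi w\}^2\psi^2$, where $\psi$ is bounded.
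- **Kolmogorov–Smirnov type:** $\Phi(w)=\sup_s|\psi(s)w(s)|$, where $\psi$ is arbitrary.

We call the first two types *quadratic*, and for them we take $\psi$ measurable and not almost everywhere zero. The third type is a special case of a *band statistic*: one for which each event $\{S_n\le x\}$ says that every order statistic $\hat U_{(i)}$ lies in a prescribed interval. The four *classical* statistics are the Anderson–Darling statistic and the three obtained with $\psi\equiv1$.

Holst [7] proved conditional limit theorems for statistics that are sums over the sample. Building on them, Lockhart [9] showed that $\Delta_n(\Gamma)\to0$ for the Cramér–von Mises type with $\psi$ continuous on $[0,1]$, and indicated the extension to the Watson type. His theorem gives no rate, and covers neither the Anderson–Darling nor the Kolmogorov–Smirnov statistic. Correlations of 0.997 and 0.9997 between $P_b$ and $P_c$ had been observed in [11], and [9, Remark 1] raises the question of higher order agreement.

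Such agreement is known for asymptotically normal statistics; see DiCiccio and Young [3] and Fraser and Rousseau [4]. Expansions for Cramér–von Mises statistics under a simple hypothesis are given by Götze [5] and by Bentkus, Götze and Zitikis [2]. We know of no earlier rate for $\Delta_n$ for the statistics above.

We prove that $\Delta_n=O(1/n)$, with a complete expansion, if either the weight of a quadratic statistic or the family is smooth. With neither assumption we prove $\Delta_n=O(n^{-\gamma})$ for every $\gamma<1/2$. Both exponents are optimal.

Section 2 states the results, and Section 3 states the Fourier bounds behind them. Section 4 treats examples and Section 5 contains remarks. The remaining proofs are in Section 6.

## 2. Main results

### 2.1. Conditions

Our standing assumption is that of [9], in a form equivalent to it by Lemma 2 of that paper.

**Condition D.** For each compact $\Gamma\subset\Theta^\circ$ there is an integer $r$ such that $\mathbf T_r$ has a Lebesgue density bounded uniformly over $\theta\in\Gamma$.

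Under this condition $e'T(X_1)$ has no atoms for any $e\ne0$. In particular $F(\cdot,\theta)$ is continuous and $V$ is positive definite. For $G_n$ we use the weakly continuous version of the conditional law, constructed in Lemma 1.

Let $Q_\theta$ be the quantile function, and define

$$\tau_\theta(u)=T(Q_\theta(u))-\mu(\theta),\qquad \xi(s,\theta)=\int_0^s\tau_\theta(u)\,du .$$

Thus $\xi(s,\theta)$ is $\nabla_\theta F(x,\theta)$ at $x=Q_\theta(s)$. The usual limit of $W_n$ is the centred Gaussian process $W$ with covariance

$$\rho_\theta(s,t)=\min(s,t)-st-\xi(s,\theta)'V(\theta)^{-1}\xi(t,\theta).$$

We write $H_\infty(\cdot;\theta)$ for the distribution function of $\Phi(W)$.

Either one of the next two conditions will give the rate $1/n$.

**Condition W (smooth weight).** The statistic is quadratic and $\psi$ is infinitely differentiable on $(0,1)$. For each $j\ge0$, $|\psi^{(j)}|\le C_jp^{-j-1/2}$ for the Cramér–von Mises type, and $|\psi^{(j)}|\le C_jp^{-j}$ for the Watson type.

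**Condition S (smooth family).** For each $u\in(0,1)$ the map $\theta\mapsto\tau_\theta(u)$ is infinitely differentiable. Each of its derivatives is bounded in $L^m(0,1)$, for every finite $m$, uniformly on compact subsets of $\Theta^\circ$.

The Cramér–von Mises, Watson and Anderson–Darling statistics satisfy Condition W, so for them only Condition D is needed. Section 4 verifies Condition S for the Gamma and von Mises families.

### 2.2. Rates and expansions

We regard functions of $\theta$ also as functions of $\mu$. The central moments of $\mathbf T_n/n$ are polynomials in $1/n$. Hence Taylor's theorem gives differential operators $\mathcal D_j$, of order $2j$ and with smooth coefficients, such that

$$\mathrm E_\theta h(\mathbf T_n/n)=\sum_{j<m}n^{-j}\mathcal D_jh(\mu)+O(n^{-m}).\tag{2}$$

This holds uniformly on compact sets and over functions $h$ with a common bound on their derivatives up to order $2m$. Here $\mathcal D_0$ is the identity and

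$$\mathcal D_1=\mathcal L:=\frac12\sum_{a,b}V_{ab}\frac{\partial^2}{\partial\mu_a\,\partial\mu_b}.$$

Let $\mathcal L_0$ be the identity and $\mathcal L_j=-\sum_{i=1}^j\mathcal L_{j-i}\mathcal D_i$. In particular $\mathcal L_1=-\mathcal L$.

**Theorem 1.** *Let $S_n$ be a quadratic or a band statistic. Assume Condition D, and either Condition W or Condition S. Let $\Gamma\subset\Theta^\circ$ be compact.*

*(a) $\Delta_n(\Gamma)=O(1/n)$.*

*(b) Every $\theta$-derivative of $H_n(x;\theta)$ is bounded uniformly in $n$, $x$ and $\theta\in\Gamma$. For each $m$, uniformly in $x$ and $\theta\in\Gamma$,*

$$G_n(x\mid n\mu(\theta))=\sum_{j<m}n^{-j}\mathcal L_jH_n(x;\theta)+O(n^{-m}).\tag{3}$$

*(c) Suppose $S_n$ is quadratic, or is of Kolmogorov–Smirnov type with $\psi\not\equiv0$ continuous on $[0,1]$. Then $H_\infty$ is smooth in $\theta$ and, uniformly in $x$ and $\theta\in\Gamma$,*

$$n\{H_n(x;\theta)-G_n(x\mid n\mu(\theta))\}\to\mathcal LH_\infty(x;\theta).$$

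*For band statistics the constants in (a) and (b) do not depend on the bands.*

**Corollary 1.** *Assume the conditions of Theorem 1.*

*(a) If the $X_i$ are i.i.d. from any distribution with $\mathrm ET(X_1)\in\mu(\Theta^\circ)$, then $P_b-P_c=O(1/n)$ almost surely.*

*(b) For quadratic statistics and for the classical Kolmogorov–Smirnov statistic,*
$$\sup_{\theta\in\Gamma}\sup_{0<a<1}|\mathrm P_\theta(P_b\le a)-a|=O(1/n).$$

The next theorem needs no smoothness, and contains the main theorem of [9].

**Theorem 2.** *Assume only Condition D. For every quadratic or band statistic, every compact $\Gamma\subset\Theta^\circ$ and every $\gamma<1/2$, we have $\Delta_n(\Gamma)=O(n^{-\gamma})$.*

Neither exponent can be increased.

**Theorem 3.** *(a) There is a family satisfying Conditions D and S in which, for each classical statistic, $n\Delta_n(\{\theta\})$ has a positive limit at some $\theta$.*

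*(b) There are a family with $\Theta=\mathbb R$ satisfying Condition D, and a continuous positive weight $\psi$ on $[0,1]$, for which the statistic of Cramér–von Mises type has*
$$\limsup_{n\to\infty}n^{1/2}(\log n)^3\Delta_n(\{0\})=\infty.$$

The proofs of Theorems 1 and 2 do not approximate $G_n$ or $H_n$ by a limit. They have four steps.

1. Write $G_n$ as a Fourier integral over a probability space that does not depend on $\theta$.
2. Show that the integrand decays faster than any power of the frequency.
3. Show that its derivatives, or Hölder norms, in $\theta$ grow at most polynomially in the frequency, uniformly in $n$.
4. Interpolate to see that $G_n$ is essentially a smooth function of $\theta$, and then expand $H_n(x;\theta)=\mathrm E_\theta G_n(x\mid\mathbf T_n)$.

## 3. Conditional Fourier bounds

From now on Condition D holds, $n$ is large, and $\Gamma$ is a closed ball in $\Theta^\circ$ unless stated otherwise. Positive constants $c,C$ may change from line to line. They do not depend on $n$, on $\theta\in\Gamma$, on $x$, on the Fourier variables or on the bands.

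Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$, with empirical process $\alpha_n$. Set

$$Y=Y_\theta=n^{-1/2}\sum_{i=1}^n\tau_\theta(U_i).$$

Taking $X_i=Q_\theta(U_i)$ gives $\mathbf T_n=n\mu(\theta)+\sqrt n\,Y$. When $Y=0$ we have $\hat\theta_n=\theta$ and $\hat U_i=U_i$. Therefore

$$G_n(x\mid n\mu(\theta))=\mathrm P\{\Phi(\alpha_n)\le x\mid Y_\theta=0\}.\tag{4}$$

The continuous density $q_n$ of $Y$ converges to the $N(0,V(\theta))$ density, uniformly in its argument and in $\theta\in\Gamma$ [9, Lemma 4]. So $q_n\le C$ and $q_n(0)\ge c$.

**Lemma 1.** *The law of $(U_1,\dots,U_n)$ given $Y=y$ has a weakly continuous version on $\{q_n>0\}$. The corresponding law of the sample given $\mathbf T_n$ does not depend on $\theta$. Given $Y=0$, any $m\le n-r$ of the $U_i$ have a joint density bounded by $C\{n/(n-m)\}^{k/2}$.*

*If $\Psi$ is bounded, and continuous on $(0,1)^n$ off finitely many hyperplanes $\{u_i=\text{const}\}$, then*

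$$(2\pi)^kq_n(0)\,\mathrm E(\Psi\mid Y=0)=\int\mathrm E(\Psi e^{iz'Y})\,dz\tag{5}$$

*whenever the integrand is integrable.*

Formula (5) is Bartlett's formula, which also underlies [7].

For a quadratic statistic put $\Psi_t=\exp\{it\Phi(\alpha_n)\}$. For a band statistic let $\Psi_t$ be the indicator that each $U_{(i)}$ lies in a given interval, and take $t=0$ by convention. Define

$$\varphi_n(\theta;t,z)=\mathrm E(\Psi_te^{iz'Y_\theta}),\qquad R=1+|t|+|z|.$$

**Proposition 1.** *Fix $M,K\ge1$. For $|t|\le n^K$:*

*(a) $|\varphi_n(\theta;t,z)|\le CR^{-M}$ when $|z|\le n$;*

*(b) $\big|(2\pi)^kq_n(0)\mathrm E(\Psi_t\mid Y=0)-\int_{|z|\le n}\varphi_n(\theta;t,z)\,dz\big|\le Cn^{-M}$.*

Let $\|\cdot\|_\beta$ be the $C^\beta$ norm of a function of $\theta\in\Gamma$. It is a Hölder norm for fractional $\beta$, and the supremum norm for $\beta=0$. Put $\beta_0=\infty$ if Condition W or S holds, and $\beta_0=1$ otherwise.

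**Proposition 2.** *For each $\beta<\beta_0$ there is a $C$ such that $\|\varphi_n(\cdot;t,z)\|_\beta\le CR^C$ for all $t$ and $z$.*

These combine to give the fact on which everything else rests.

**Theorem 4.** *For each $M$ there are functions $g_{n,x}$ on $\Gamma$ such that*

$$|G_n(x\mid n\mu(\theta))-g_{n,x}(\theta)|\le Cn^{-M},\qquad \sup_{n,x}\|g_{n,x}\|_\beta<\infty\quad\text{for all }\beta<\beta_0 .$$

*For quadratic statistics $g_{n,x}(\theta)$ is continuous in $x$.*

## 4. Examples

### 4.1. The Gamma distribution

Take $T(x)=(\log x,-x)$ and $\theta=(a,\theta_2)$, where $a$ is the shape. Condition D is verified in [9, Section 4.1].

Let $y=y(a,u)$ be the $u$-quantile of the density proportional to $\exp(ay-e^y)$, and let $m(a)$ be the digamma function. Then

$$\tau_\theta(u)=\big(y-m(a),\,(a-e^y)/\theta_2\big).$$

Implicit differentiation gives $\partial y/\partial a=v(y,a)$, where

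$$v=-\int_{-\infty}^0J\,dw=\int_0^\infty J\,dw,\qquad J=\{y+w-m(a)\}\exp\{aw-e^y(e^w-1)\}.$$

Use the first integral for $y\le0$ and the second for $y>0$. They show that $|\partial_a^jv|\le C_j(1+|y|)$, locally uniformly in $a$. Moreover $\partial_yv=m(a)-y-(a-e^y)v$.

Hence every partial derivative of $v$ is bounded by a polynomial in $|y|+e^y$. So is $\partial_a^jy=(\partial_a+v\partial_y)^{j-1}v$. Since $y$ and $e^y$ have all moments, locally uniformly in $a$, Condition S holds.

### 4.2. The von Mises distribution

Here $T(x)=(\cos x,\sin x)$ on $[0,2\pi]$, and Condition D is verified in [9, Section 4.2]. Condition S holds for any family on a compact interval with smooth $T$ and a smooth positive density. Indeed $Q_\theta(u)$ is then smooth on $[0,1]\times\Theta$, by the implicit function theorem.

For Watson's statistic, which was used in [11], the rate is exactly $1/n$. Let $e_1,e_2$ be an orthonormal basis for the span of the components of $\tau_\theta$. Let $\Pi_j$ be the projection in $L^2(0,1)$ on frequency $j$. The mean of $H_\infty$ is

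$$m(\theta)=\frac1{12}-\sum_{a=1}^2\sum_{j\ge1}\frac{\|\Pi_je_a\|^2}{(2\pi j)^2}.$$

By rotation we may take $\theta=(\vartheta,0)$. With $y=2\pi u$, the two components of $\tau_\theta$ are orthogonal and equal

$$\cos y-\tfrac\vartheta2\cos2y+O(\vartheta^2),\qquad \sin y-\tfrac\vartheta2\sin2y+O(\vartheta^2).$$

It follows that $m(\theta)=m(0)+3|\theta|^2/(32\pi^2)+O(|\theta|^3)$, and so $\mathcal Lm(0)=3/(8\pi^2)$.

If $\mathcal LH_\infty(x;\cdot)$ vanished near $0$ for every $x$, then $m=\int_0^\infty(1-H_\infty)\,dx$ would be a weak solution of $\mathcal Lm=0$ there. Therefore $n\Delta_n(\Gamma)$ has a positive limit whenever $0$ is interior to $\Gamma$.

### 4.3. The truncated exponential distribution

This example proves Theorem 3(a). Take $T(x)=x$ and Lebesgue measure on $[0,1]$. Conditions D and S hold, and $\mu$ ranges over $(0,1)$.

Suppose that $\mathcal LH_\infty\equiv0$ for one of the classical statistics. Then $H_\infty(x;\cdot)$ is affine in $\mu$. Reflection of $[0,1]$ shows that it is invariant under $\mu\mapsto1-\mu$. So it is constant.

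We have $\rho_0(s,s)=p-3p^2$. As $\theta\to\infty$, the formula $Q_\theta(u)=\theta^{-1}\log\{1+u(e^\theta-1)\}$ shows that $\tau_\theta/\sqrt V\to1+\log u$ in $L^2$. Hence $\xi/\sqrt V\to s\log s$ uniformly, while $\xi^2/V\le p$. This gives the following values.

| Quantity | $\theta=0$ | $\theta\to\infty$ |
|---|---|---|
| Mean of $H_\infty$, Cramér–von Mises | $1/15$ | $5/54$ |
| Mean of $H_\infty$, Watson | $1/15$ | $31/432$ |
| Mean of $H_\infty$, Anderson–Darling | $1/2$ | $3-2\zeta(3)$ |
| $\max_s\rho_\theta(s,s)$ | $1/12$ | at least $(1-\log^22)/4>1/12$ |

The last row settles the Kolmogorov–Smirnov case, because $x^{-2}\log\mathrm P(\sup|W|>x)\to-1/\{2\max_s\rho_\theta(s,s)\}$; see [8].

In each case $H_\infty$ depends on $\theta$, a contradiction. Theorem 3(a) now follows from Theorem 1(c).

## 5. Discussion

**Remark 1.** Even for a simple hypothesis, the Kolmogorov–Smirnov distribution differs from its limit by a term of order $n^{-1/2}$. Theorem 1 shows that any such term is common to $G_n$ and $H_n$. More generally, under Conditions D and S the conditional and bootstrap laws of $(\hat U_{(1)},\dots,\hat U_{(n)})$ agree to $O(1/n)$ on all rectangles.

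**Remark 2.** The conditional probability $G_n$ is the Rao–Blackwell estimate of $H_n$. Expansions of such estimates for functions of a fixed number of observations appear in Portnoy [12] and in [9]. Formula (3) is an expansion of that kind for an event involving the whole sample.

**Remark 3.** Combining (2) and (3) gives

$$G_n(x\mid n\mu(\theta))=2H_n(x;\theta)-\mathrm E_\theta H_n(x;\hat\theta_n)+O(n^{-2}).$$

One further level of bootstrap sampling therefore recovers the exact conditional $P$-value to order $n^{-2}$.

**Remark 4.** Theorem 3(b) shows that the rate $1/n$ is false under the hypotheses of [9] alone. In that setting we have found the optimal exponent, but not the slowly varying factor. For the classical Kolmogorov–Smirnov statistic we do not know whether Condition S can be dropped from Theorem 1; without it we have only Theorem 2.

## 6. Proofs

We use the standard interpolation inequality on a ball,

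$$\|h\|_\beta\le C\|h\|_0^{1-\beta/\beta'}\|h\|_{\beta'}^{\beta/\beta'},\qquad0<\beta<\beta'.\tag{6}$$

We also need two elementary bounds. The first follows from Hölder's inequality. For each polynomial $P$ and each $\varepsilon>0$, if $\theta,\tilde\theta\in\Gamma$ are close enough, then

$$\mathrm E_{\tilde\theta}\{|P(T(X_1))|;X_1\in B\}\le C\,\mathrm P_\theta(X_1\in B)^{1-\varepsilon}\quad\text{for all }B.\tag{7}$$

The second concerns a random vector whose density and second moment are bounded by $C$. Its characteristic function satisfies

$$|\chi(\zeta)|\le\exp\{-c\min(|\zeta|^2,1)\},\tag{8}$$

where $c$ depends only on $C$ and the dimension. To see this, write $1-|\chi|^2=\mathrm E(1-\cos\zeta'Z)$, with $Z$ the symmetrized vector. It lies in a fixed ball with probability at least $1/2$. The part of that ball where $\operatorname{dist}(\zeta'x,2\pi\mathbb Z)\le\eta\min(|\zeta|,1)$ has volume $O(\eta)$. A small $\eta$ gives (8).

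By taking an $r$-fold convolution, (8) holds uniformly in $\theta\in\Gamma$ for $\tau_\theta(U)$ with $U$ uniform on a fixed interval. By writing the law as a mixture, it also holds for any fixed law with a non-zero absolutely continuous part.

**Lemma 2.** *Suppose $|h(\theta,x)|+|\nabla_\theta h(\theta,x)|\le1+|T(x)|$, and let $\varepsilon>0$. For $I=(0,s)$ or $I=(1-s,1)$, and for small $\delta=|\theta-\tilde\theta|$,*

$$\Big|\int_Ih(\theta,Q_\theta(u))\,du-\int_Ih(\tilde\theta,Q_{\tilde\theta}(u))\,du\Big|\le C(\delta s)^{1-\varepsilon}.$$

*Proof.* Take $I=(0,s)$; the other case is symmetric. Put $\mathcal R(\theta,x)=\mathrm E_\theta\{h(\theta,X_1);X_1\le x\}$ and $\tilde x=Q_{\tilde\theta}(s)$. We must compare $\mathcal R(\theta,Q_\theta(s))$ with $\mathcal R(\tilde\theta,\tilde x)$.

Differentiation in $\theta$ and (7) bound both $|\mathcal R(\theta,\tilde x)-\mathcal R(\tilde\theta,\tilde x)|$ and $|F(\tilde x,\theta)-s|$ by $C\delta s^{1-\varepsilon}$. A second use of (7) gives $|\mathcal R(\theta,\tilde x)-\mathcal R(\theta,Q_\theta(s))|\le C(\delta s^{1-\varepsilon})^{1-\varepsilon}$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

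### 6.1. Proof of Lemma 1

Let $n\ge2r$ and $\Psi=\prod a_i(U_i)$, with each $a_i$ continuous on $[0,1]$. Splitting the product into two groups shows that $\mathrm E(\Psi;Y\in dy)$ is a convolution of two bounded integrable densities. It therefore has a continuous density.

Any such continuous density is bounded by $\sup|\Psi|\,q_n$. By the Stone–Weierstrass theorem, a continuous density thus exists for every $\Psi\in C([0,1]^n)$. The Riesz representation theorem now gives the weakly continuous version.

The contribution of $n-m$ observations to $Y$ has density at most $C\{n/(n-m)\}^{k/2}$. This gives the bound on marginals. The same argument shows that the one-dimensional conditional marginals are absolutely continuous for each $y$.

Since $Q_\theta$ has only countably many discontinuities, the conditional law of the sample is also weakly continuous. The versions for two values of $\theta$ agree almost everywhere by sufficiency, and hence everywhere on the common set where the density of $\mathbf T_n$ is positive.

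Finally, a function $\Psi$ as in the statement is almost everywhere continuous under each conditional law. So $y\mapsto q_n(y)\mathrm E(\Psi\mid Y=y)$ is continuous, and (5) is Fourier inversion. ∎

### 6.2. Proof of Proposition 1

Write $\alpha=\alpha_n$ and $\eta(y)=(1+|y|)^{-1}+n^{-1}$. We first let $\Psi$ be either a band indicator or

$$\Psi=\exp\Big\{it\int\psi^2\alpha^2+\int\ell\alpha\Big\},\tag{9}$$

where $\ell$ is bounded and complex valued with $|\operatorname{Re}\ell|\le C$. Put $\Lambda=1+|t|+\sup|\ell|$, with $\Lambda=1$ for a band.

**Factorization.** Let $M$ be a large integer. Partition $(0,1]$ into consecutive intervals $I_0,\dots,I_{12M+1}$, and call all but the first and last *inner*. In case (9), choose them so that $\int_{I_j}\psi^2>0$ for each inner interval.

Let $N_j$ be the number of points in $I_j$, and let $A$ be the maximum of $|\alpha|$ at the partition points. Let $\mathcal E$ be the event that $N_j\ge n|I_j|/2$ for all $j$. Then $\mathrm P(\mathcal E^c)\le Ce^{-cn}$. The same bound holds given $Y=0$, by Lemma 1 applied to the first $n-r$ points.

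Write $\mathrm E^*$ for expectation given the counts $N_j$. Given the counts, the intervals contain independent uniform samples. On $I_j$, $\alpha$ is its linear interpolant plus $(N_j/n)^{1/2}$ times a uniform empirical process. The Dvoretzky–Kiefer–Wolfowitz inequality [14] gives, for each fixed $b>0$,

$$\mathrm Ee^{bA}\le C,\qquad\mathrm E^*\exp\Big(b\sup_{I_j}|\alpha|\Big)\le Ce^{bA}.\tag{10}$$

Up to a null set, a band event is a finite collection of upper and lower bounds on values $\alpha(s)$. In both cases, therefore, $\Psi=\prod\Psi_j$, where $\Psi_j$ depends only on $\alpha$ restricted to $I_j$. Let $Y_j$ be the contribution to $Y$ of the points in $I_j$. Then

$$\mathrm E^*(\Psi e^{iz'Y})=\prod_j\phi_j,\qquad\phi_j=\mathrm E^*(\Psi_je^{iz'Y_j}),$$

and $|\phi_j|\le Ce^{CA}$ by (10). We claim that on $\mathcal E$,

$$\int|\phi_j|^2\,dz\le Ce^{CA}n^{k/2}\quad\text{for all }j,\tag{11}$$

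$$|\phi_j|\le Ce^{CA}\Lambda\,\eta(z)^{1/12}\quad\text{for inner }j,\tag{12}$$

$$|\phi_j|\le Ce^{CA}\eta(t)^{1/12}\quad\text{for inner }j.\tag{13}$$

**Proof of (11).** On $\mathcal E$, $Y_j$ has a conditional density $q\le Cn^{k/2}$, by Condition D. The function $\phi_j$ is the Fourier transform of $q(y)\mathrm E^*(\Psi_j\mid Y_j=y)$. Plancherel's identity bounds the integral by $Cn^{k/2}\mathrm E^*|\Psi_j|^2$.

**Proof of (12).** The idea is to move points from right to left within $I_j$. This changes $Y_j$ but has little effect on $\Psi_j$. We may assume $|z|\ge1$, and we write $N=N_j$.

For a unit vector $e$, the function $e'\xi(\cdot,\theta)$ is not affine on $I_j$, because $e'\tau_\theta(U_1)$ has no atoms. So $I_j$ can be cut into a left piece $I^-$ and a right piece $I^+$ such that $e'd\neq0$, where $d$ is the mean of $\tau_\theta$ on $I^-$ minus its mean on $I^+$. By Lemma 2, $\xi$ is continuous in $\theta$. By compactness, the cut can be chosen from a fixed finite set so that $|z'd|\ge c|z|$.

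Let $U_i^-$ and $U_i^+$, $i\ge1$, be independent and uniform on the two pieces. For $0\le\nu\le N$, let $\Psi^\nu$ and $Y^\nu$ be the values of $\Psi_j$ and $Y_j$ for the configuration

$$U_1^-,\dots,U_\nu^-,U_{\nu+1}^+,\dots,U_N^+.$$

Extend $Y^\nu$ to all $\nu\ge0$ by $Y^\nu-Y^{\nu-1}=n^{-1/2}\{\tau_\theta(U_\nu^-)-\tau_\theta(U_\nu^+)\}$. Let $b_\nu$ be the binomial probabilities with parameters $N$ and $\varpi=|I^-|/|I_j|$, and set $b_\nu\Psi^\nu=0$ for $\nu\notin[0,N]$. Then

$$\phi_j=\phi^{(0)},\qquad\text{where}\quad\phi^{(l)}=\sum_\nu b_\nu\mathrm E^*\big(\Psi^\nu e^{iz'Y^{\nu+l}}\big).$$

We show next that

$$\sum_\nu\mathrm E^*|b_\nu\Psi^\nu-b_{\nu-1}\Psi^{\nu-1}|\le Ce^{CA}\Lambda n^{-1/2}.\tag{14}$$

For a band, $\alpha(s)$ is nondecreasing in $\nu$ for every $s$. Thus $\nu\mapsto\Psi^\nu$ is the indicator of an interval, and the sum is at most $2\max b_\nu\le Cn^{-1/2}$.

In case (9), let $M_\nu$ be the supremum of $|\alpha|$ over the closure of $I_j$ in configuration $\nu$. One move changes $\alpha$ by at most $n^{-1/2}$, and $\psi$ is bounded on $I_j$. Hence

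$$|\Psi^\nu|\le e^{CM_\nu},\qquad|\Psi^\nu-\Psi^{\nu-1}|\le C\Lambda n^{-1/2}e^{CM_\nu}.$$

Also $|\nu-N\varpi|\le2\sqrt n\,M_\nu$, and the binomial formula gives

$$|b_\nu-b_{\nu-1}|\le C(b_\nu+b_{\nu-1})(1+|\nu-N\varpi|)/n.$$

The sum in (14) is therefore at most $C\Lambda n^{-1/2}\sum b_\nu\mathrm E^*e^{CM_\nu}$, and (10) applies.

Shifting the summation index and using (14), we obtain

$$|\phi_j-\phi^{(l)}|\le Ce^{CA}\Lambda\,l\,n^{-1/2}.\tag{15}$$

Suppose $|z|\le n^{1/3}$, and take $l=\lceil\pi\sqrt n/|z'd|\rceil$. The variable $z'(Y^{\nu+l}-Y^\nu)$ has mean $\pm\pi+O(n^{-1/6})$ and variance $O(l|z|^2/n)=O(n^{-1/6})$. By the Cauchy–Schwarz inequality, $|\phi_j+\phi^{(l)}|\le Ce^{CA}n^{-1/12}$. Together with (15), this gives $|\phi_j|\le Ce^{CA}\Lambda(|z|^{-1}+n^{-1/12})$.

Suppose $|z|>n^{1/3}$, and take $l=\lceil n^{5/12}\rceil$. The variables $U_{\nu+1}^-,\dots,U_{\nu+l}^-$ occur in $Y^{\nu+l}$ but not in $\Psi^\nu$. Integrating them out and using (8) gives $|\phi^{(l)}|\le Ce^{CA}\exp(-cn^{1/12})$. Now (15) gives $|\phi_j|\le Ce^{CA}\Lambda n^{-1/12}$. This proves (12).

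**Proof of (13).** Only case (9) with $|t|\ge1$ needs proof. We use a form of Götze's symmetrization [5].

Cut $I_j$ into three pieces so that the outer two have equal length and the middle piece $(a,b]$ has $\int_a^b\psi^2>0$. Condition also on the number $n_0$ of points in the middle piece, and put $n_1=N_j-n_0$. Outside an event of exponentially small probability, both numbers exceed $cn$. That event is negligible by (10) and the Cauchy–Schwarz inequality.

Let $Z=(Z_1,\dots,Z_{n_0})$ be the middle points and $O$ the outer points. The number $B$ of points in the left piece is binomial with parameters $n_1$ and $1/2$. Put $\omega(u)=\int_u^b\psi^2$. Expanding $\alpha^2$ on the middle piece gives

$$\Psi_je^{iz'Y_j}=h_1(O)\,h_2(Z)\exp\Big\{\frac{2itB}n\sum_i\omega(Z_i)\Big\}$$

for some functions $h_1,h_2$. By independence, $\mathrm E|h_1|^2\,\mathrm E|h_2|^2=\mathrm E|\Psi_j|^2$.

Let $\tilde Z$ and $\tilde B$ be independent copies, and put $D=\sum\{\omega(Z_i)-\omega(\tilde Z_i)\}$. Two uses of the Cauchy–Schwarz inequality give

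$$\begin{aligned}|\mathrm E\Psi_je^{iz'Y_j}|^2&\le\mathrm E|h_1|^2\;\mathrm E\{|h_2(Z)h_2(\tilde Z)|\,|\cos(tD/n)|^{n_1}\}\\&\le\mathrm E|\Psi_j|^2\,\{\mathrm E\cos^{2n_1}(tD/n)\}^{1/2}.\end{aligned}$$

The function $\omega$ is absolutely continuous, monotone and not constant. So the law of $\omega(Z_1)$ has a non-zero absolutely continuous part, and its characteristic function $\chi$ satisfies (8). Since $\max_m\mathrm P(B-\tilde B=m)\le Cn^{-1/2}$,

$$\begin{aligned}\mathrm E\cos^{2n_1}(tD/n)&=\mathrm E\big|\chi\big(2t(B-\tilde B)/n\big)\big|^{2n_0}\\&\le e^{-cn}+Cn^{-1/2}\sum_{m\in\mathbb Z}e^{-ct^2m^2/n}\le C(n^{-1/2}+|t|^{-1}).\end{aligned}$$

Averaging over $n_0$ and using (10) proves (13).

**Conclusion.** Put $\varphi^{\mathcal E}=\mathrm E(1_{\mathcal E}\Psi e^{iz'Y})$. Multiply the bounds for the inner intervals, use (11) for the two end intervals, and take expectations with (10). We obtain

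$$\begin{aligned}|\varphi^{\mathcal E}|&\le C\min\{\Lambda^{12M}\eta(z)^M,\ \eta(t)^M\},\\ \int_{|z|>n}|\varphi^{\mathcal E}|\,dz&\le Cn^{k/2}\min\{\Lambda^{12M}n^{-M},\ \eta(t)^M\}.\end{aligned}\tag{16}$$

With $\ell=0$ this covers band statistics and the Cramér–von Mises type.

For the Watson type, $\Phi(\alpha)=\int\psi^2\alpha^2+q(L)$, where $q$ is a quadratic form in $L=(\int\psi\alpha,\int\psi^2\alpha)$. The function $e^{itq(L)}/(4\cosh L_1\cosh L_2)$ is a Schwartz function on $\mathbb R^2$. Its derivatives of order $j$ have $L^1$ norm $O((1+|t|)^j)$. By Fourier inversion,

$$e^{itq(L)}=\sum_{\sigma\in\{-1,1\}^2}\int e^{(\sigma+i\lambda)'L}m_t(\lambda)\,d\lambda,\qquad\int(1+|\lambda|)^j|m_t(\lambda)|\,d\lambda\le C(1+|t|)^{j+3}.$$

So $\Psi_t$ is a mixture of functions of the form (9). For all three types, then, (16) holds for $\Psi=\Psi_t$, with $\Lambda=1+|t|$ and an extra factor $(1+|t|)^3$ on the right.

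Now let $|t|\le n^K$, so that $\eta(t)\le C(1+|t|)^{-1/K}$. For $|z|\le n$, use the first term of the minimum when $1+|t|\le(1+|z|)^{1/24}$, and the second otherwise. The resulting bounds are $C(1+|z|)^{1-M/2}$ and $C(1+|t|)^{3-M/K}$. As $M$ is arbitrary, $|\varphi^{\mathcal E}|$ is bounded by a multiple of any prescribed negative power of $R$.

Splitting in the same way at $1+|t|=n^{1/24}$ bounds the integral over $|z|>n$ by a multiple of any prescribed negative power of $n$.

Finally, apply (5) to $1_{\mathcal E}\Psi_t$. Since $|\Psi_t|\le1$, removing $1_{\mathcal E}$ changes the conditional and unconditional expectations by $O(e^{-cn})$. Both assertions follow. ∎

### 6.3. Proof of Proposition 2

**Under Condition S.** Since $\int\tau_\theta=0$ for all $\theta$, every $\theta$-derivative of $Y_\theta$ is a normalized sum of centred i.i.d. variables. By Rosenthal's inequality, its moments are bounded uniformly in $n$. The function $\Psi_t$ does not involve $\theta$. Differentiating under the expectation gives $\|\varphi_n\|_j\le C(1+|z|)^j$.

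**Under Condition W.** Here $\tau_\theta$ need not be differentiable, so we return to the scale of the observations. Fix $\theta_*\in\Gamma$, an integer $j\ge1$ and a small $\varepsilon>0$. It suffices to bound derivatives of order at most $j$ on a small ball around $\theta_*$.

Put $p_*(x)=p(F(x,\theta_*))$. Let $e(x)$ be the supremum of $|\partial_\theta^af(x;\theta)|/f(x;\theta_*)$ over the ball and over $|a|\le j+1$. For a small enough ball, $e\in L^{1/\varepsilon}(\mathrm P_{\theta_*})$. Let $\mathcal H$ be the $L^2$ space of the measure $p_*^{-1-\varepsilon}e\,d\mathrm P_{\theta_*}$, and define

$$Z(x)=\big(1(x\le\cdot)-F(\cdot,\theta_*),\ T(x)\big)\in\mathcal H\oplus\mathbb R^k.$$

We have $|1(u\le s)-s|^2\le\{p(s)/p(u)\}^{3\varepsilon}$. Hölder's inequality therefore gives $\|Z(x)\|^2\le Cp_*(x)^{-3\varepsilon}+|T(x)|^2$. Thus, for any prescribed $m$, a small $\varepsilon$ ensures that

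$$\int e\,(1+\|Z\|)^m\,d\mathrm P_{\theta_*}<\infty.\tag{17}$$

In particular, $\theta\mapsto\mathrm E_\theta Z$ is $j$ times continuously differentiable.

Fix $\varepsilon'>0$ and shrink the ball. By (7), each $\theta$-derivative of $F=F(x,\theta)$ is $O(p(F)^{1-\varepsilon'})$, and $p(F)\ge cp_*^{1+\varepsilon'}$. If $\varepsilon'$ is small, Condition W shows that the derivatives of

$$\psi^2(F(x,\theta))\,f(x;\theta)/f(x;\theta_*)$$

up to order $j+1$ are bounded by $Cp_*^{-1-\varepsilon}e$. For the Watson type, the kernels of the two linear functionals $L$ have derivatives bounded in the same way by $Cp_*^{-\varepsilon}e$.

The substitution $s=F(x,\theta)$ now gives

$$\varphi_n=\mathrm E_\theta J_\theta\Big(n^{-1/2}\sum_i\{Z(X_i)-\mathrm E_\theta Z\}\Big),\qquad J_\theta(w,y)=\exp\{it\,\mathcal Q_\theta(w)+iz'y\}.$$

Here $\mathcal Q_\theta$ is a bounded quadratic form on $\mathcal H$, and it is $j$ times continuously differentiable in $\theta$ in operator norm.

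Following a device of Götze [6], give each observation its own weight $h_i\in[0,n^{-1/2}]$. Give it also its own parameter $\theta_i$. With independent $X_i\sim\mathrm P_{\theta_i}$, put

$$\Xi=\mathrm EJ_{\theta_0}(\Sigma),\qquad\Sigma=\sum_{i=1}^nh_i\{Z(X_i)-\mathrm E_{\theta_i}Z\}.$$

Then $\varphi_n$ is the value of $\Xi$ when all $\theta_i=\theta$ and all $h_i=n^{-1/2}$. A derivative of $\varphi_n$ of order at most $j$ is a sum of partial derivatives of $\Xi$ in $\theta_0,\dots,\theta_n$. Of these, $O(n^d)$ involve exactly $d$ of the variables $\theta_1,\dots,\theta_n$, and $d\le j$.

At $h_i=0$, $\Xi$ does not depend on $\theta_i$. Also $\partial\Xi/\partial h_i=0$ there, by independence and centring. A partial derivative involving $\theta_i$ therefore vanishes to second order at $h_i=0$. By Taylor's theorem, each of the $O(n^d)$ terms is at most $n^{-d}$ times the supremum of a derivative with two further differentiations in each of the $d$ weights concerned.

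That derivative has total order at most $3j$. It is bounded by $CR^{3j}$ times the expectation of a fixed polynomial in $\|\Sigma\|$ and the $d$ variables $\|Z(X_i)\|$, in which each of those $d$ observations is integrated against $e\,d\mathrm P_{\theta_*}$. This expectation is bounded, by (17) and the Marcinkiewicz–Zygmund inequality in Hilbert space. The same bounds justify the differentiations. Hence $\|\varphi_n\|_j\le CR^{3j}$.

**Under Condition D alone.** Let $0<\varepsilon\le1/4$, and let $\delta=|\theta-\tilde\theta|$ be small. Put

$$\zeta=z/\sqrt n,\qquad d(u)=e^{i\zeta'\tau_{\tilde\theta}(u)}-e^{i\zeta'\tau_\theta(u)},\qquad\bar d=\int_0^1d,\qquad D(u)=\int_0^u(d-\bar d).$$

Differentiating $\mathrm E_\theta\{e^{i\zeta'(T-\mu)}-1-i\zeta'(T-\mu)\}$ in $\theta$ shows that $|\bar d|\le C\delta|\zeta|^2$.

Next, $D(u)=(1-u)\int_0^ud-u\int_u^1d$. Apply Lemma 2 to a multiple of $(e^{i\zeta'(T-\mu)}-1)/|\zeta|$. It gives $|D|\le C|\zeta|\delta^{1-\varepsilon}p^{3/4}$.

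Replace $\theta$ by $\tilde\theta$ in one observation at a time, and integrate by parts in that observation. With $\Psi(u)=\Psi_t(u,U_2,\dots,U_n)$, we get

$$|\varphi_n(\tilde\theta)-\varphi_n(\theta)|\le n\,\mathrm E\Big|\int\Psi(u)d(u)\,du\Big|\le C\delta|z|^2+C\delta^{1-\varepsilon}|z|\sqrt n\;\mathrm E\int p^{3/4}\,|d\Psi|.$$

It remains to bound the last expectation by $C(1+|t|)n^{-1/2}$.

For a quadratic statistic, direct differentiation gives

$$|\Psi'(u)|\le C|t|\,n^{-1/2}\{1+\psi^2(u)\}\sup|\alpha_n|.$$

The bound follows because $\int p^{3/4}\psi^2<\infty$.

A band indicator is the product of two symmetric indicators, one increasing and one decreasing in every coordinate. For either factor $\Psi^\pm$ we use the familiar bound on the total influence of a monotone function. With $b=p^{3/4}$,

$$\mathrm E\int b\,|d\Psi^\pm|=|\mathrm E\{b'(U_1)\Psi^\pm\}|=\frac1n\Big|\mathrm E\Big\{\Psi^\pm\sum_ib'(U_i)\Big\}\Big|\le n^{-1/2}\|b'\|_{L^2},$$

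since $\int b'=0$ and $b'\in L^2$. Thus $\|\varphi_n\|_{1-\varepsilon}\le CR^2$. ∎

### 6.4. Proof of Theorem 4

Let $\beta<\beta_0$. Apply (6) with some $\beta'\in(\beta,\beta_0)$, using Proposition 2 and Proposition 1(a) with a large exponent. For $|t|\le n^M$ and $|z|\le n$, this gives

$$\|\varphi_n(\cdot;t,z)\|_\beta\le CR^{-k-3}.$$

Put $N(\theta,t)=\int_{|z|\le n}\varphi_n\,dz$, and let $N_0(\theta)$ be the same integral with $\Psi_t\equiv1$. By Proposition 1(b), $|N_0|\ge c$. The ratio $\gamma=N/N_0$ therefore satisfies, for $|t|\le n^M$,

$$\|\gamma(\cdot,t)\|_\beta\le C(1+|t|)^{-3},\qquad|\gamma(\theta,t)-\mathrm E(\Psi_t\mid Y=0)|\le Cn^{-M-1}.\tag{18}$$

For a band statistic, take $g_{n,x}=\operatorname{Re}\gamma$ and use (4).

For a quadratic statistic, let $\hat G(t)=\mathrm E(\Psi_t\mid Y=0)$. We first control small $t$. Since $\mathrm E\Phi(\alpha_n)\le C$, we have $|\varphi_n(\theta;t,z)-\varphi_n(\theta;0,z)|\le C|t|$. Taking a geometric mean with Proposition 1(a) gives $|\gamma-1|\le C|t|^{1/2}$ for $|t|\le1$. By (6), $\|\gamma(\cdot,t)-1\|_\beta\le C|t|^c$ there.

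Also $|\hat G(t)-1|\le C|t|$. Indeed $\Phi^{1/2}$ is a seminorm, and each half of the sample has a bounded conditional density by Lemma 1.

We use the following consequence of Prawitz's inequality [13]. If a distribution function $G$ has characteristic function $\hat G$, then for all $x$ and all $L>0$,

$$\Big|G(x)-\frac12+\frac1\pi\int_0^L\operatorname{Im}\{e^{-itx}\hat G(t)\}\frac{dt}t\Big|\le\frac CL\int_{-L}^L|\hat G(t)|\,dt,$$

with an absolute constant $C$. Take $L=n^M$ and define

$$g_{n,x}(\theta)=\frac12-\frac1\pi\int_0^L\operatorname{Im}\{e^{-itx}\gamma(\theta,t)\}\frac{dt}t.$$

By (18), the right side of Prawitz's inequality is $O(n^{-M})$. So is $\int_0^L|\hat G-\gamma|\,dt/t$, as one sees by splitting at $t=n^{-2M}$. This proves the approximation.

The bound on $\|g_{n,x}\|_\beta$ follows from (18), the bound on $\|\gamma-1\|_\beta$, and the boundedness of $\int_0^1\sin(tx)\,dt/t$. Continuity in $x$ follows by dominated convergence. ∎

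### 6.5. Proofs of Theorems 1 and 2 and Corollary 1

It suffices to treat a ball $\Gamma$. Apply Theorem 4 on a larger concentric ball. Regard $g_{n,x}$ as a function of $\mu$, and multiply it by a fixed smooth cutoff equal to $1$ near $\mu(\Gamma)$. Call the result $g$.

For $\theta\in\Gamma$, the mean $\mathbf T_n/n$ leaves a fixed neighbourhood of $\mu(\Gamma)$ with exponentially small probability. Therefore

$$H_n(x;\theta)=\mathrm E_\theta G_n(x\mid\mathbf T_n)=\mathrm E_\theta g(\mathbf T_n/n)+O(n^{-M}).\tag{19}$$

For $\beta<1$ we have $|\mathrm E_\theta g(\mathbf T_n/n)-g(\mu)|\le Cn^{-\beta/2}$. This proves Theorem 2.

Now assume Condition W or S. By (2) and (19), the remainder $H_n-\sum_{j<M}n^{-j}\mathcal D_jg$ is $O(n^{-M})$. Differentiating the likelihood shows that its derivatives of order $2a$ are $O(n^{2a})$. By (6), its $C^a$ norm is $O(n^{a-M/2})$. Taking $M$ large, we get

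$$\Big\|H_n-\sum_{j<m}n^{-j}\mathcal D_jg\Big\|_a=O(n^{-m})$$

for any prescribed $a$ and $m$, uniformly in $x$. Hence the derivatives of $H_n$ are bounded.

Apply $\sum_{j<m}n^{-j}\mathcal L_j$ to this expansion. The recursion defining $\mathcal L_j$ leaves $g+O(n^{-m})$. This proves (b), and (a) is the case $m=1$.

For (c), fix $\theta$. The pair $(\alpha_n,Y)$ converges weakly to a jointly Gaussian pair $(\mathbb B,Y_\infty)$, where $\mathbb B$ is a Brownian bridge. For quadratic statistics this is the central limit theorem in $L^2(\psi^2ds)\times\mathbb R^k$. For the Kolmogorov–Smirnov type it is Donsker's theorem. Moreover $\mathbb B=W+\xi'V^{-1}Y_\infty$, with $W$ independent of $Y_\infty$.

In the quadratic case, $\varphi_n$ converges pointwise to $\mathrm E\exp\{it\Phi(\mathbb B)+iz'Y_\infty\}$. Proposition 1, dominated convergence and Fourier inversion in $z$ give $\hat G(t)\to\mathrm Ee^{it\Phi(W)}$. By (18) this limit is integrable, so $H_\infty$ is continuous in $x$.

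In the Kolmogorov–Smirnov case, $\Phi(\mathbb B)$ and $\Phi(W)$ have continuous distribution functions. This holds for every continuous seminorm of a centred Gaussian element of $C[0,1]$ that is not almost surely zero [8]. The second seminorm is non-zero because $\rho_\theta(s,s)>0$ on $(0,1)$, as $e'\tau_\theta(U_1)$ has no atoms for $e\neq0$. The same inversion argument, applied to $1\{\Phi\le x\}$, gives $G_n(x\mid n\mu)\to H_\infty(x;\theta)$.

In both cases the convergence of $G_n$ is uniform in $x$, because the limit is continuous. By (a), $H_n\to H_\infty$ in the same sense. The derivative bounds in (b) make the convergence uniform over $\Gamma$, and (6) extends it to all $\theta$-derivatives. Now (c) follows from (3) with $m=2$.

Corollary 1(a) follows from Theorem 1(a) and the strong law of large numbers.

For Corollary 1(b), note that $\mathrm P(P_c\le a\mid\mathbf T_n)$ differs from $a$ by at most the largest jump of $G_n$. For quadratic statistics this jump is $O(n^{-M})$ on compact parameter sets, by Theorem 4. For the classical Kolmogorov–Smirnov statistic it is zero by Lemma 1, since $S_n=x$ forces some $\hat U_i$ into a fixed finite set. Finally, $|P_b-P_c|\le C/n$ outside an event of exponentially small probability. ∎

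### 6.6. Proof of Theorem 3(b)

Let $\varsigma$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Take Lebesgue measure on $(0,1)$ and

$$T(x)=\sum_{j\ge1}2^{-j}\varsigma(\lambda_jx),\qquad\lambda_j=2^{2^j}.$$

When $\theta=0$ the signs $\varsigma(\lambda_jX_1)$ are independent, so $T(X_1)$ is uniform on $[-1,1]$. Condition D holds, $V$ is even, and $V(0)=1/3$.

**Reduction to means.** Uniformly in $s$ and $|\theta|\le1$,

$$\mathrm E\{\alpha_n(s)^2\mid Y=0\}=\rho_\theta(s,s)+O(1/n).\tag{20}$$

To see this, put $a_l=\mathrm E[\{1(U_1\le s)-s\}^le^{iz\tau_\theta(U_1)/\sqrt n}]$. Then

$$\mathrm E\{\alpha_n(s)^2e^{izY}\}=a_2a_0^{n-1}+(n-1)a_1^2a_0^{n-2}.$$

For $|z|\le c\sqrt n$, Taylor expansion shows that this equals

$$e^{-Vz^2/2}\{p(s)-\xi(s,\theta)^2z^2+n^{-1/2}P(z)\}+O(n^{-1}e^{-cz^2}),$$

where $P$ is an odd polynomial. The remaining $z$ contribute an exponentially small amount to (5), by (8) and Condition D. Integrating, and dividing by the corresponding expansion of $2\pi q_n(0)$, gives (20).

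Put $\tilde\theta=\hat\theta_n1(|\hat\theta_n|\le1)$. Under $\theta=0$ this variable is symmetric, $\mathrm E\tilde\theta^2=O(1/n)$, and $\sqrt n\,\tilde\theta\Rightarrow N(0,3)$. Define

$$k_n(s)=\mathrm E_0\,\rho_{\tilde\theta}(s,s)-\rho_0(s,s).$$

For bounded $\psi$, (20) shows that the means of $H_n(\cdot;0)$ and $G_n(\cdot\mid0)$ differ by $\int\psi^2k_n+O(1/n)$.

Apply Lemma 1 and the Dvoretzky–Kiefer–Wolfowitz inequality to each half of the sample. This gives $1-G_n(x\mid n\mu(\theta))\le Ce^{-cx}$ for $|\theta|\le1$. Hence $1-H_n(x;0)\le Ce^{-cx}+Ce^{-cn}$, while $S_n\le Cn$. Integrating the difference of the two distribution functions, we find

$$\Big|\int\psi^2k_n\Big|\le C\{\Delta_n(\{0\})\log n+1/n\}.\tag{21}$$

**The size of $k_n$.** Put $b=\xi(\cdot,0)$, extended periodically. It is Lipschitz, and

$$b=\sum_lb_l,\qquad b_l(s)=2^{-l}\lambda_l^{-1}\operatorname{dist}(\lambda_ls,\mathbb Z).$$

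Since $T$ is bounded, $F(x,\theta)=x+\theta b(x)+O(\theta^2)$. Also $\partial_\theta F(x,\theta)=b(x)+\theta\tilde b(x)+O(\theta^2)$, with $\tilde b$ Lipschitz. Therefore $Q_\theta(s)=s-\theta b(s)+O(\theta^2)$ and

$$\xi(s,\theta)=b(s-\theta b(s))+\theta\tilde b(s)+O(\theta^2).$$

As $\mathrm E\tilde\theta=0$, it follows that

$$k_n=-6b\sum_le_l+O(1/n),\qquad e_l(s)=\mathrm E\,b_l(s-\tilde\theta b(s))-b_l(s).$$

Take $n=\lambda_j^2$ with $j$ large, and consider three ranges of $l$.

- For $l>j$ we have $\lambda_l\ge n$, so $|e_l|\le2^{-l}/n$.
- For $l<j$, the symmetry of $\tilde\theta$ makes $2e_l(s)$ the mean of a second difference of $b_l$ with step at most $|\tilde\theta|$. That difference is at most $2^{1-l}|\tilde\theta|$. It vanishes unless $s$ is within $|\tilde\theta|$ of a multiple of $1/(2\lambda_l)$. Since $\lambda_l\le n^{1/4}$, we get $\int|e_l|\le C2^{-l}\lambda_l/n\le C2^{-l}n^{-3/4}$.
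- For $l=j$, restrict $s$ to $[\frac1{16},\frac3{16}]$, where $b\ge1/32$. By the normal limit of $\sqrt n\,\tilde\theta$, there is a small $c_1>0$ such that $\mathrm E\operatorname{dist}(\lambda_js-\sqrt n\,\tilde\theta b(s),\mathbb Z)\ge2c_1$ throughout this interval. Hence $e_j\ge c_12^{-j}n^{-1/2}$ on the subset where $\operatorname{dist}(\lambda_js,\mathbb Z)\le c_1$. That subset has measure bounded away from zero.

Since $2^j$ is proportional to $\log n$, we conclude that $\int|k_n|\ge cn^{-1/2}/\log n$ along this subsequence.

**Choice of the weight.** The functionals $w\mapsto n^{1/2}(\log n)^2\int wk_n$ on $C[0,1]$ have unbounded norms. By the Banach–Steinhaus theorem, they are unbounded at some $w$. Every continuous $w$ is a difference of two positive continuous functions, so we may take $w$ positive. With $\psi=\sqrt w$, inequality (21) gives the result. ∎

## References

[1] Barber, R.F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Ann. Statist.* **50** 2514–2544.

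[2] Bentkus, V., Götze, F. and Zitikis, R. (1993). Asymptotic expansions in the integral and local limit theorems in Banach spaces with applications to $\omega$-statistics. *J. Theoret. Probab.* **6** 727–780.

[3] DiCiccio, T.J. and Young, G.A. (2008). Conditional properties of unconditional parametric bootstrap procedures for inference in exponential families. *Biometrika* **95** 747–758.

[4] Fraser, D.A.S. and Rousseau, J. (2008). Studentization and deriving accurate $p$-values. *Biometrika* **95** 1–16.

[5] Götze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* **50** 333–355.

[6] Götze, F. (1985). Asymptotic expansions in functional limit theorems. *J. Multivariate Anal.* **16** 1–20.

[7] Holst, L. (1981). Some conditional limit theorems in exponential families. *Ann. Probab.* **9** 818–830.

[8] Lifshits, M.A. (1995). *Gaussian Random Functions.* Dordrecht: Kluwer.

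[9] Lockhart, R.A. (2012). Conditional limit laws for goodness-of-fit tests. *Bernoulli* **18** 857–882.

[10] Lockhart, R.A., O'Reilly, F.J. and Stephens, M.A. (2007). Use of the Gibbs sampler to obtain conditional tests, with applications. *Biometrika* **94** 992–998.

[11] Lockhart, R.A., O'Reilly, F.J. and Stephens, M.A. (2009). Exact conditional tests and approximate bootstrap tests for the von Mises distribution. *J. Stat. Theory Pract.* **3** 543–554.

[12] Portnoy, S. (1977). Asymptotic efficiency of minimum variance unbiased estimators. *Ann. Statist.* **5** 522–529.

[13] Prawitz, H. (1972). Limits for a distribution, if the characteristic function is given in a finite domain. *Skand. Aktuarietidskr.* **1972** 138–154.

[14] Shorack, G.R. and Wellner, J.A. (1986). *Empirical Processes with Applications to Statistics.* New York: Wiley.
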